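\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{subsection}
\newcommand{\F}{\mathbb{F}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\agr}{agr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem*{THM}{Main Theorem}
\newtheoremstyle{notitle}{10pt}{10pt}{\itshape}{}{\bfseries}{}{ }{\thmnumber{(\textup{#2})}}
\theoremstyle{notitle}
\newtheorem{Statement}[equation]{}

\title[Large lists for Reed--Solomon codes]
{Large lists below capacity\\ for all Reed--Solomon codes over small fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}
This paper gives a lower bound for the size of the field over which a Reed--Solomon code can approach list decoding capacity with lists of bounded size. The bound holds for \emph{every} choice of the evaluation points. It comes from the following result, in which \(\ell=1\) corresponds to list decoding and \(\ell\geq2\) to list recovery.

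\begin{THM}[Large lists on arbitrary evaluation sets]
Let \(\ell\geq1\), let \(m\geq4\ell+2\) be even, let \(q\equiv\pm1\pmod m\) be a prime power, and set \(e=(q\mp1)/m\). Let \(S\subset\F_q\) be any set of \(n\) points, let \(e\leq k<n\), and let \(0<\eta\leq1\).

Then there are sets \(Y_x\subset\F_q\) \textup{(}\(x\in S\)\textup{)} of size at most \(\ell\), and at least \(\eta(q-1)/2\) polynomials \(f\in\F_q[X]\) of degree \(k\), such that:
\[
\#\{x\in S\colon f(x)\in Y_x\}
\;\geq\;
k+e\left(\frac{2\ell\,(n-k+e-1)}{q-1}-1-2\ell\eta\right).
\]
For \(k=e\), all the sets \(Y_x\) lie in one set of \(2\ell\) symbols.
\end{THM}

Over these fields, with \(m\) large enough in terms of the rate \(R\), list decoding up to capacity with lists of size \(o(n)\) therefore requires:
\[
q\geq\bigl(2-o(1)\bigr)(1-R)\,n.
\]
For \(R<1/2\), this improves on the trivial bound \(q\geq n\). The choice \(m=6\) is available for every prime \(q\geq5\). For instance, the Legendre symbol agrees with each of \((q-1)/2\) explicit polynomials of degree \((q\mp1)/6\) at \((q\mp1)/3\) points.

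For received words with two symbols, the constant \(2\) is shown to be optimal over prime fields: if \(q\geq2n\) and the evaluation set is random, then at any fixed gap from capacity the list of such a word has at most two elements. The same holds for the constant \(2\ell\) and inputs with \(2\ell\) symbols. For unrestricted received words only the lower bound is proved, so the least possible field size is \emph{not} determined here.

\medskip

Generic Reed--Solomon codes reach a gap \(\varepsilon\) from capacity with lists of size \(O(1/\varepsilon)\), by Brakensiek, Gopi and Makam \cite{BGM}. The question of how small the field can be led to the bounds \(q=O_\varepsilon(n^2)\) \cite{GZ} and \(q=O_\varepsilon(n)\) \cite{AGGLZ}; see \cite{Explicit} for explicit codes over prime fields of linear size. Over prime fields, all evaluation sets give lists of polynomial size, by Brakensiek, Chen, Putterman, Zhang and Zheng \cite{BCPZZ} and by Jeronimo \cite{Jer}.

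The closest earlier work is that of Alrabiah, Goyal and Guruswami \cite[Theorem~1.2]{AGG}. They disproved the conjecture that the lists are bounded over prime fields, by means of full-length codes of rate about \(2/(3j)\) with lists of linear size at relative agreement about \(1/j\), for \(j\equiv2\pmod3\). The ratio of agreement to degree is \(3/2\) in these examples. Averaging over the affine group would turn them into a bound like the one above, with \(3/2\) in place of \(2\). For list recovery, the shifted powers of Guruswami and Rudra \cite{GR} give the ratio \(\ell\), against \(2\ell\) here. In small characteristic, additive subspaces produce large lists as well \cite{BKR}, but they have no counterpart in a prime field.

\medskip

The proof starts from \emph{one} polynomial with many totally split fibers, each lying in a single class modulo squares. Dilating it by squares gives \emph{many} polynomials, all close to the same word. The initial polynomial is a translate of a Dickson polynomial. Its fibers are classical (see \cite{CGM}); the point is to combine their description with the quadratic character.

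The text has three sections and an appendix. In the first section, the main theorem and its consequences are deduced from the existence of the initial polynomial. The second section constructs this polynomial. The third section proves the optimality statement, and is the only one that uses outside results. The appendix treats full-length codes of high rate. It shows in particular that, for \emph{all} large primes and every fixed rate in \((1/6,5/6)\), the full-length code has lists of linear size at a fixed gap from capacity.

\section{Large lists on arbitrary evaluation sets}

\subsection{Reed--Solomon codes}
Let \(S\subset\F_q\) have \(n\) elements and let \(k<n\). The \textsl{Reed--Solomon code} \(\mathrm{RS}(S,k)\) consists of the restrictions to \(S\) of the polynomials of degree \emph{at most} \(k\). Its minimum distance is \(n-k\), and its rate is \((k+1)/n\).

An \textsl{input of size \(\ell\)} is a family \(Y=(Y_x)_{x\in S}\) of subsets of \(\F_q\) with at most \(\ell\) elements. The \textsl{agreement} of a polynomial \(f\) with \(Y\) is:
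\[
\agr(f,Y):=\#\{x\in S\colon f(x)\in Y_x\}.
\]
An input made of singletons is a \textsl{received word}. The \textsl{list of \(Y\) at gap \(\varepsilon\)} is the set of codewords with \(\agr(f,Y)\geq k+\varepsilon n\).

Throughout, \(q\) is odd, as is automatic in the main theorem. We write \(\chi\) for the quadratic character of \(\F_q\), and:
\[
\Gamma:=\{s\in\F_q^{\times}\colon\chi(s)=1\},
\qquad
h:=\abs{\Gamma}=\frac{q-1}{2}.
\]
For \(B\subset\F_q\), we put \(Z_B:=\prod_{b\in B}(X-b)\).

\subsection{An averaging lemma}
\begin{Statement}
\label{lem:average}
Let \(M>0\), let \(N\colon\Gamma\to[0,M]\) have mean value \(\mu\), and let \(0<\eta\leq1\). Then \(N(s)\geq\mu-\eta M\) for at least \(\eta h\) elements \(s\in\Gamma\).
\end{Statement}
\begin{proof}
There is nothing to prove if \(\mu\leq\eta M\). Otherwise, let \(\varphi\) be the proportion of such elements. Then \(\mu\leq\varphi M+(\mu-\eta M)\), whence \(\varphi\geq\eta\).
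\end{proof}

\subsection{Proof of the main result}
\subsubsection*{The initial polynomial}
The next statement is established in \S\ref{sec:existence}.

\begin{Statement}
\label{thm:existence}
Let \(m\geq6\) be even, let \(q\equiv\pm1\pmod m\), and let \(e=(q\mp1)/m\). There are a polynomial \(P\in\F_q[X]\) of degree \(e\) and distinct elements \(c_1,\dotsc,c_{m/2-1}\in\F_q\) such that:
\begin{enumerate}
\item each set \(A_j:=\{x\in\F_q\colon P(x)=c_j\}\) has exactly \(e\) elements;
\item \(\chi(x)=(-1)^j\) for all \(x\in A_j\);
\item the dilates \(P_s:=P(sX)\), for \(s\in\F_q^{\times}\), are pairwise distinct.
\end{enumerate}
\end{Statement}

Since \(m\geq4\ell+2\), the indices \(j=1,\dotsc,2\ell\) are available. Set:
\[
A:=A_1\cup\dotsb\cup A_{2\ell}.
\]
By (1) and (2), this set consists of \(\ell e\) non-zero squares and \(\ell e\) non-squares.

\subsubsection*{The input and the codewords}
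Choose any \(B\subset S\) with \(\abs{B}=k-e\), and let:
\[
T:=S\setminus\bigl(B\cup\{0\}\bigr),
\qquad\text{so that}\qquad
\abs{T}\geq n-k+e-1.
\]
For \(x\in S\), define:
\[
Y_x:=
\begin{cases}
Z_B(x)\cdot\{c_1,c_3,\dotsc,c_{2\ell-1}\}&\text{if }\chi(x)=-1,\\
Z_B(x)\cdot\{c_2,c_4,\dotsc,c_{2\ell}\}&\text{otherwise.}
\end{cases}
\]
This is an input of size \(\ell\). If \(k=e\), then \(Z_B=1\), and only the symbols \(c_1,\dotsc,c_{2\ell}\) occur. For \(s\in\Gamma\), put:
\[
f_s:=Z_B\,P_s.
\]
These polynomials have degree \(k\), and they are pairwise distinct by (3).

\subsubsection*{Counting the agreements}
At a point \(x\in B\), one has \(f_s(x)=0\) and \(Y_x=\{0\}\). Now let \(x\in T\) satisfy \(sx\in A_j\), with \(j\leq2\ell\). Then \(f_s(x)=Z_B(x)\,c_j\). Because \(s\) is a square, one also has:
\[
\chi(x)=\chi(sx)=(-1)^j,
\]
and so \(f_s(x)\in Y_x\). It follows that:
\[
\agr(f_s,Y)\geq k-e+N(s),
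\qquad\text{where}\qquad
N(s):=\abs{sT\cap A}\leq2\ell e.
\]

The group \(\Gamma\) acts simply transitively on the non-zero squares, and also on the non-squares. For each \(x\in T\), there are therefore exactly \(\ell e\) elements \(s\in\Gamma\) with \(sx\in A\). Whatever the set \(T\), the mean value of \(N\) is thus:
\[
\mu=\frac{\ell e\,\abs{T}}{h}\geq\frac{2\ell e\,(n-k+e-1)}{q-1}.
\]
By \eqref{lem:average} with \(M=2\ell e\), at least \(\eta h\) of the polynomials \(f_s\) satisfy:
\[
\agr(f_s,Y)\geq k-e+\frac{2\ell e\,(n-k+e-1)}{q-1}-2\ell\eta e.
\]
This is the inequality of the main theorem.\qed

\subsection{Lower bounds on the size of the field}
\begin{Statement}
\label{cor:field}
Fix \(\ell\geq1\), a rate \(0<R<1\), a constant \(C\) with \(1\leq C<2\ell(1-R)\), and an even integer \(m\geq4\ell+2\) with \(m>C/R\). Define \(\theta>0\) by:
\[
1+2\theta=\frac{2\ell(1-R)}{C}.
\]
Let \(q\equiv\pm1\pmod m\) be large enough. Then every code \(\mathrm{RS}(S,\lfloor Rn\rfloor)\) over \(\F_q\) of length \(n\geq q/C\) has an input of size \(\ell\) whose list at gap \(\theta/(2m)\) has at least \(\theta(q-1)/(4\ell)\) elements.
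\end{Statement}
\begin{proof}
Let \(k=\lfloor Rn\rfloor\). For large \(q\), one has \(e\leq(Cn+1)/m\leq k\). Moreover:
\[
\frac{2\ell\,(n-k+e-1)}{q-1}\geq\frac{2\ell(1-R)n}{Cn}=1+2\theta.
\]
Since \(\theta<\ell\), the main theorem applies with \(\eta=\theta/(2\ell)\). It gives an agreement of at least \(k+\theta e\), and \(e\geq(q-1)/m\geq n/(2m)\).
\end{proof}

By Dirichlet's theorem, this applies to a set of primes of positive density. For \(m=6\), the congruence condition only excludes the characteristics \(2\) and \(3\).

\begin{Statement}
\label{cor:allprimes}
Fix \(0<\delta<1\), and let \(q\) be a large enough prime power coprime to \(6\). Every code \(\mathrm{RS}(S,k)\) over \(\F_q\) with:
\[
k\geq\frac{q+1}{6}
\qquad\text{and}\qquad
n-k\geq\Bigl(\frac13+\delta\Bigr)q
\]
has a received word whose list at gap \(\delta/7\) has at least \(\delta(q-1)/4\) elements.
\end{Statement}
\begin{proof}
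Take \(\ell=1\), \(m=6\) and \(\eta=\delta/2\). Then \((q-1)/6\leq e\leq k\), and:
\[
\frac{2(n-k+e-1)}{q-1}\geq1+2\delta-\frac{7}{3q}.
\]
The agreement given by the main theorem is at least \(k+e\bigl(\delta-\frac{7}{3q}\bigr)\). For large \(q\), this exceeds \(k+\delta q/7\), and \(q\geq n\).
\end{proof}

\section{Existence of a polynomial with split fibers}
\label{sec:existence}
This section contains the proof of \eqref{thm:existence}. Let \(\sigma\in\{1,-1\}\) be the sign for which \(q\equiv\sigma\pmod m\), so that \(q-\sigma=me\).

\subsection{A cyclic group and the quadratic character}
Let \(G\subset\F_{q^2}^{\times}\) be the subgroup of order \(q-\sigma\). Its elements satisfy \(\zeta^q=\zeta^{\sigma}\), hence \(\zeta+\zeta^{-1}\in\F_q\). Consider the map:
\[
\pi\colon G\to\F_q,
\qquad
\pi(\zeta):=\zeta+2+\zeta^{-1}=\frac{(\zeta+1)^2}{\zeta}.
\]
One has \(\pi(\zeta)=\pi(\zeta')\) if and only if \(\zeta'=\zeta^{\pm1}\). The following fact is classical.

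\begin{Statement}
\label{lem:character}
For every \(\zeta\in G\setminus\{-1\}\), one has \(\chi\bigl(\pi(\zeta)\bigr)=\zeta^{(q-\sigma)/2}\).
\end{Statement}
\begin{proof}
Let \(\xi\) be a square root of \(\zeta\) in an algebraic closure, and let \(u:=\xi+\xi^{-1}\). Then \(u^2=\pi(\zeta)\neq0\). The number \(\tau:=\zeta^{(q-\sigma)/2}=\xi^{q-\sigma}\) equals \(\pm1\), and \(\xi^q=\tau\xi^{\sigma}\). Hence:
\[
u^q=\tau\bigl(\xi^{\sigma}+\xi^{-\sigma}\bigr)=\tau u.
\]
By Euler's criterion, \(\chi\bigl(\pi(\zeta)\bigr)=u^{q-1}=\tau\).
\end{proof}

\subsection{Fibers of a Dickson polynomial}
The \textsl{Dickson polynomial} \(D_e\in\mathbb{Z}[X]\) is defined by:
\[
D_e\bigl(z+z^{-1}\bigr)=z^e+z^{-e}.
\]
It is monic of degree \(e\). It has the parity of \(e\), so it has no term of degree \(e-1\). Let \(\omega\in G\) have order \(m\), and set:
\[
P(X):=D_e(X-2),
\qquad
c_j:=\omega^j+\omega^{-j}
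\qquad(1\leq j\leq m/2-1).
\]
The \(c_j\) lie in \(\F_q\). They are distinct, because the pairs \(\{\omega^j,\omega^{-j}\}\) are distinct. By construction:
\begin{equation}
\label{eq:dickson}
P\bigl(\pi(\zeta)\bigr)=\zeta^e+\zeta^{-e}
\qquad(\zeta\in G).
\end{equation}

\subsubsection*{The fibers are totally split}
Since \(G\) is cyclic of order \(me\), the set:
\[
G_j:=\{\zeta\in G\colon\zeta^e=\omega^j\}
\]
has \(e\) elements. For \(1\leq j\leq m/2-1\), one has \(\omega^j\neq\omega^{-j}\). Thus no element of \(G_j\) has its inverse in \(G_j\). In particular \(-1\notin G_j\), and \(\pi\) is injective on \(G_j\). By \eqref{eq:dickson}, the \(e\) elements of \(\pi(G_j)\) are roots of \(P-c_j\), which has degree \(e\). Hence \(A_j=\pi(G_j)\), and (1) is proved.

\subsubsection*{The quadratic character is constant on each fiber}
For \(\zeta\in G_j\), statement \eqref{lem:character} gives:
\[
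\chi\bigl(\pi(\zeta)\bigr)=(\zeta^e)^{m/2}=\bigl(\omega^{m/2}\bigr)^j=(-1)^j.
\]
This is (2).

\subsubsection*{The dilates are distinct}
The two highest terms of \(P_s\) are:
\[
s^eX^e-2e\,s^{e-1}X^{e-1}.
\]
In \(\F_q\), one has \(me=-\sigma\neq0\) and \(2\neq0\). Both coefficients are therefore non-zero, and their ratio determines \(s\). This proves (3), and completes the proof of \eqref{thm:existence}.\qed

\subsection{The Legendre symbol}
For \(m=6\), one finds \(c_1=1\) and \(c_2=-1\). Hence:

\begin{Statement}
Let \(q\) be coprime to \(6\), and let \(e\) be the integer nearest to \(q/6\). Each of the \((q-1)/2\) polynomials:
\[
-D_e(sX-2)\qquad(s\in\Gamma)
\]
has degree \(e\) and agrees with \(\chi\) at exactly \(2e\) points of \(\F_q^{\times}\).
\end{Statement}

For example, if \(q=11\), the polynomial \(2-(X-2)^2\) equals \(1\) at the squares \(1,3\), and \(-1\) at the non-squares \(7,8\).

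\section{Optimality for inputs with few symbols}
In this section, the field has prime order \(p\). An input is said to \textsl{use \(v\) symbols} if all the sets \(Y_x\) lie in one set of \(v\) elements.

\subsection{Two known results}
The first is the full-length case of the list recovery theorem of Jeronimo \cite[Theorem~1.1]{Jer}, which builds on \cite{BCPZZ}.

\begin{Statement}
\label{thm:recovery}
Given \(\gamma>0\) and \(v\geq1\), there is a constant \(K\) with the following property. Let \(p\) be a large enough prime, let \(0\leq k\leq(1-\gamma)p-1\), and let \(Y\) be an input of size \(v\) on \(\F_p\). Then at most \(p^K\) polynomials of degree at most \(k\) satisfy \(\agr(f,Y)\geq k+1+\gamma p\).
\end{Statement}

The second follows from Hoeffding's inequality for sampling without replacement \cite[\S6]{Hoe}.

\begin{Statement}
\label{thm:hoeffding}
Let \(E\subset\F_p\), and let \(S\) be a uniformly random subset of \(\F_p\) with \(n\) elements. For \(\varepsilon>0\), the probability that \(\abs{S\cap E}\geq\frac{n}{p}\abs{E}+\varepsilon p\) is at most \(\exp(-2\varepsilon^2p)\).
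\end{Statement}

\subsection{Random evaluation sets}
\begin{Statement}
\label{thm:random}
Fix \(v\geq1\) and \(0<\varepsilon<1\). Let \(p\) be a large enough prime, let \(1\leq n\leq p\), and let \(S\) be a uniformly random subset of \(\F_p\) with \(n\) elements. With probability at least \(1-\exp(-\varepsilon^2p)\), the inequality:
\[
\agr(f,Y)<\max\Bigl(1,\frac{vn}{p}\Bigr)\deg f+\varepsilon p
\]
holds for all non-constant \(f\in\F_p[X]\) and all inputs \(Y\) on \(S\) using \(v\) symbols.
\end{Statement}
\begin{proof}
For a non-constant polynomial \(f\) and a set \(\Sigma\subset\F_p\) of \(v\) symbols, let:
\[
E(f,\Sigma):=\{x\in\F_p\colon f(x)\in\Sigma\}.
\]
This set has at most \(v\deg f\) elements. If the symbols of \(Y\) lie in \(\Sigma\), then:
\[
\agr(f,Y)\leq\abs{S\cap E(f,\Sigma)}.
\]
Call the pair \((f,\Sigma)\) \textsl{rich} if \(\abs{E(f,\Sigma)}\geq\deg f+\varepsilon p\). For the other pairs, the desired inequality holds for every \(S\).

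A rich pair has \(\deg f\leq(1-\varepsilon)p\). Apply \eqref{thm:recovery} with \(\gamma=\varepsilon/2\), to each degree and to each constant input \(Y_x=\Sigma\). For large \(p\), this shows that there are at most \(p^{K+v+1}\) rich pairs. They do not depend on \(S\).

By \eqref{thm:hoeffding} and the union bound, all the rich pairs satisfy:
\[
\abs{S\cap E(f,\Sigma)}<\frac{n}{p}\,v\deg f+\varepsilon p,
\]
outside an event of probability at most \(p^{K+v+1}\exp(-2\varepsilon^2p)\). For large \(p\), this probability is less than \(\exp(-\varepsilon^2p)\).
\end{proof}

\subsection{The threshold}
The upper and lower bounds now meet.

\begin{Statement}
Fix \(\ell\geq1\), an even integer \(m\geq4\ell+2\), and \(\beta\in(1/m,1]\). Let \(p\to\infty\) through the primes \(p\equiv\pm1\pmod m\), and let \(n=\lfloor\beta p\rfloor\) and \(e=(p\mp1)/m\). Consider the codes \(\mathrm{RS}(S,e)\) of length \(n\) over \(\F_p\), and the inputs of size \(\ell\) using \(2\ell\) symbols. Fix \(0<\varepsilon<1\).
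\begin{enumerate}
\item If \(\beta>1/(2\ell)\), then \emph{every} \(S\) carries such an input having agreement at least \(2\ell\beta e-\varepsilon p\) with at least \(\varepsilon(p-1)/2\) codewords. For all but a proportion \(o(1)\) of the sets \(S\), no such input has agreement \(2\ell\beta e+\varepsilon p\) or more with a non-constant codeword.
\item If \(\beta\leq1/(2\ell)\), then for all but a proportion \(o(1)\) of the sets \(S\), the list at gap \(\varepsilon\) of every such input has at most \(2\ell\) elements.
\end{enumerate}
\end{Statement}
\begin{proof}
The main theorem, with \(k=e\) and \(\eta=\varepsilon\), gives an agreement of at least:
\[
2\ell e\,\frac{n-1}{p-1}-2\ell e\varepsilon.
\]
Since \(2\ell e\leq p/2\) for large \(p\), this is at least \(2\ell\beta e-\varepsilon p/2-O(1)\). The first assertion of (1) follows. The second one is \eqref{thm:random} with \(v=2\ell\).

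For (2), apply \eqref{thm:random} with \(v=2\ell\), and with \(\varepsilon\beta/2\) in place of \(\varepsilon\). As \(2\ell n\leq p\), every non-constant codeword has agreement less than \(e+\varepsilon\beta p/2\leq e+\varepsilon n\). The list thus consists of constants, and each of them is one of the \(2\ell\) symbols.
\end{proof}

In case (1), the agreement \(2\ell\beta e\) exceeds the degree \(e\) by a fixed proportion of \(n\). So \(p=2\ell n\) is the exact threshold at which these lists pass from linear size to bounded size.

\appendix
\section{Full-length codes of high rate}
\begin{itshape}
The main theorem needs a large minimum distance. For \(S=\F_q\), a variant of the construction reaches rates close to \(1\). Here \(m\geq6\) is even and \(q\equiv\pm1\pmod m\), and the notation of \eqref{thm:existence} is kept.
\end{itshape}

\subsection{Dividing by a fiber}
\begin{Statement}
\label{thm:high}
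Let \(S=\F_q\), let \(h-e\leq k\leq q-1-e\), and let \(0<\eta\leq1\). There is a received word having agreement at least:
\[
k+e\left(\frac{2(q-1-k-e)}{q-1}-\eta\right)
\]
with at least \(\eta(q-1)/2\) polynomials of degree \(k\).
\end{Statement}
\begin{proof}
Choose \(B\subset\Gamma\) with \(\abs{B}=k-h+e\); this number lies between \(0\) and \(h\). For \(s\in\Gamma\), the roots of \(P_s-c_1\) are simple. They form the set \(s^{-1}A_1\), which consists of non-squares. Since the non-squares are the roots of \(X^h+1\), the quotient:
\[
g_s:=Z_B\,\frac{X^h+1}{P_s-c_1}
\]
is a polynomial of degree \(k\). Distinct elements \(s\) give distinct polynomials. Define a received word by:
\[
y(x):=\frac{2Z_B(x)}{c_2-c_1}\quad\text{for }x\in\Gamma,
\qquad
y(x):=0\quad\text{for }x\notin\Gamma.
\]
Then \(g_s=y\) on each of the following three disjoint sets:
\begin{itemize}
\item the \(h-e\) non-squares outside \(s^{-1}A_1\), where both vanish;
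\item the set \(B\), where both vanish;
\item the set \(s^{-1}A_2\setminus B\subset\Gamma\), where \(x^h+1=2\) and \(P_s(x)=c_2\).
\end{itemize}
The first two sets have \(k\) points in total. The size of the third is at most \(e\), and its mean value over \(s\in\Gamma\) is:
\[
e\,\frac{h-\abs{B}}{h}=e\,\frac{2(q-1-k-e)}{q-1}.
\]
The claim follows from \eqref{lem:average} with \(M=e\).
\end{proof}

\subsection{The range of rates}
\begin{Statement}
Fix \(R\) with \(1/m<R<1-1/m\), and set:
\[
\gamma:=
\begin{cases}
1-2R+2/m&\text{if }R\leq1/2,\\
2-2R-2/m&\text{if }R>1/2.
\end{cases}
\]
For every fixed \(\varepsilon\) with \(0<\varepsilon<\gamma/m\) and all large \(q\equiv\pm1\pmod m\), the code \(\mathrm{RS}(\F_q,\lfloor Rq\rfloor)\) has a received word whose list at gap \(\varepsilon\) has \(\Omega(q)\) elements.
\end{Statement}
\begin{proof}
Note that \(\gamma>0\) and that \(e/q\to1/m\). If \(R\leq1/2\), use the main theorem with \(\ell=1\) and \(n=q\). If \(R>1/2\), use \eqref{thm:high}. In both cases, at least \(\eta(q-1)/2\) codewords have agreement at least:
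\[
\lfloor Rq\rfloor+\frac{q}{m}\bigl(\gamma-2\eta-o(1)\bigr).
\]
It remains to fix \(\eta>0\) with \(2\eta<\gamma-m\varepsilon\).
\end{proof}

With \(m=6\), this covers all large primes and all rates in \((1/6,5/6)\). With larger \(m\), every rate in \((0,1)\) is covered for a set of primes of positive density.

\begin{thebibliography}{99}
\bibitem{AGG}
O.~Alrabiah, R.~Goyal, and V.~Guruswami, \emph{Combinatorial limitations of list-decoding Reed--Solomon codes}, arXiv:2611.07607.

\bibitem{AGGLZ}
O.~Alrabiah, Z.~Guo, V.~Guruswami, R.~Li, and Z.~Zhang, \emph{Random Reed--Solomon codes achieve list-decoding capacity with linear-sized alphabets}, arXiv:2304.09445.

\bibitem{BKR}
E.~Ben-Sasson, S.~Kopparty, and J.~Radhakrishnan, \emph{Subspace polynomials and limits to list decoding of Reed--Solomon codes}, IEEE Trans. Inform. Theory \textbf{56} (2010), 113--120.

\bibitem{BCPZZ}
J.~Brakensiek, Y.~Chen, A.~Putterman, Z.~Zhang, and K.~Z. Zheng, \emph{Algorithmic list decoding of Reed--Solomon codes up to capacity}, arXiv:2609.08005.

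\bibitem{BGM}
J.~Brakensiek, S.~Gopi, and V.~Makam, \emph{Generic Reed--Solomon codes achieve list-decoding capacity}, arXiv:2206.05256.

\bibitem{CGM}
W.-S. Chou, J.~Gomez-Calderon, and G.~L. Mullen, \emph{Value sets of Dickson polynomials over finite fields}, J. Number Theory \textbf{30} (1988), 334--344.

\bibitem{GZ}
Z.~Guo and Z.~Zhang, \emph{Randomly punctured Reed--Solomon codes achieve the list decoding capacity over polynomial-size alphabets}, arXiv:2304.01403.

\bibitem{GR}
V.~Guruswami and A.~Rudra, \emph{Limits to list decoding Reed--Solomon codes}, IEEE Trans. Inform. Theory \textbf{52} (2006), 3642--3649.

\bibitem{Hoe}
W.~Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{Jer}
F.~G. Jeronimo, \emph{Algorithmic list decoding at capacity and optimal proximity gaps for Reed--Solomon codes}, arXiv:2609.05870.

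\bibitem{Explicit}
\emph{Explicit Reed--Solomon codes over prime fields of linear size for list decoding up to capacity}, preprint, arXiv:2612.20746.
\end{thebibliography}
\end{document}
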